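\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tin}{T_{A_1,\ell}^{\rm in}}
\newcommand{\Tout}{T_{A_1,\ell}^{\rm out}}
\newcommand{\Tb}{T_{3A_2,\ell}}
\newcommand{\gr}[1]{\langle #1\rangle}

\begin{document}

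\title[Cones of divisors on moduli of cubic surfaces]{The cones of divisors on moduli of cubic surfaces and cubic surfaces with a line: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casalaina-Martin, Grushevsky and Hulek computed the effective and nef cones of the toroidal compactifications of the moduli spaces of cubic surfaces, with and without a chosen line. We give a short proof of their theorems that uses no computer calculation and no result on the cones of $\oM_{0,n}$. The nef cone is read off from four graphs on seven vertices.
\end{abstract}

\maketitle

\section{Introduction}

The moduli space of complex cubic surfaces with at worst nodes is a quotient $\calB_4/\Gamma$ of the four-dimensional ball, by a theorem of Allcock, Carlson and Toledo \cite{ACT}. Choosing one of the $27$ lines amounts to passing to a subgroup $\Gamma_\ell\subset\Gamma$. Forgetting the line gives a finite morphism of degree $27$ between the toroidal compactifications,
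\[
\ell\colon\ \oM_\ell:=\overline{\calB_4/\Gamma_\ell}\ \longrightarrow\ \oM:=\overline{\calB_4/\Gamma}.
\]
Both spaces are projective with finite quotient singularities, and so are normal and $\QQ$-factorial.

Their cones of divisors are expressed through the following loci. On $\oM$, let $T_{A_1}$ be the closure of the locus of nodal cubics, and let $T_{3A_2}$ be the toroidal boundary. On $\oM_\ell$, let $\Tb$ be the toroidal boundary. Let $\Tin$ (respectively $\Tout$) be the closure of the locus of one-nodal cubics whose chosen line passes through (respectively misses) the node. All of these are taken with their reduced structure. We state the unmarked case first.

\begin{teo}[{\cite[Theorem 1.1]{CMGH}}]\label{teo:unmarked}
The effective and nef cones of $\oM$ are
\begin{align}
\Eff(\oM)&=\RR_{\ge0}T_{A_1}+\RR_{\ge0}T_{3A_2},\label{equ:eff}\\
\Nef(\oM)&=\RR_{\ge0}(T_{A_1}+2T_{3A_2})+\RR_{\ge0}(T_{A_1}+6T_{3A_2}).\label{equ:nef}
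\end{align}
\end{teo}

This follows from the finer statement for cubics with a line.

\begin{teo}[{\cite[Theorem 1.3]{CMGH}}]\label{teo:line}
Write $(a,b,c)$ for the class $a\Tin+b\Tb+c\Tout$.
\begin{itemize}
\item[(i)] The divisors $\Tin,\Tb,\Tout$ form a basis of $\Pic_\QQ(\oM_\ell)$.
\item[(ii)] $\Eff(\oM_\ell)=\{(a,b,c)\mid a,b,c\ge0\}$.
\item[(iii)] $\Nef(\oM_\ell)=\{(a,b,c)\mid b\ge a,\ \ b/2\ge c\ge b/6,\ \ 2a+2c\ge b\}$.
\end{itemize}
\end{teo}

The purpose of this paper is to give a simpler proof of both theorems. The Picard group and the effective cones are treated in \S\ref{sec:eff}, and the nef cones in \S\ref{sec:nef}. Since the argument produces explicit base point free linear systems, it also gives

\begin{cor}\label{cor:semiample}
Every nef $\QQ$-divisor on $\oM_\ell$ or on $\oM$ is semiample.
\end{cor}

Schock \cite{Sch} obtained an equivalent form of Theorem~\ref{teo:unmarked}, and of the corollary for $\oM$, from the intersection theory of Naruki's compactification of the space of marked cubics. His results concern $W(E_6)$-invariant divisors and do not include Theorem~\ref{teo:line}. The proof of that theorem in \cite{CMGH} starts from the description of $\oM_\ell$ as a finite quotient of a Hassett space $\calH$ of seven weighted points, which is due to \cite{DvGK,Dor,GKS}. It then passes to $\oM_{0,7}$. There it invokes Rulla's theorem on the effective cone of $\oM_{0,7}/S_5$ \cite{Rul} and the theorem of Keel and McKernan on the cone of curves of $\oM_{0,7}$ \cite{KM}. It also uses a computer to list $24$ one-dimensional strata and to intersect them with six boundary divisors.

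We start from the same description of $\oM_\ell$, but we stay on $\calH$, where a stable curve has at most two components. None of the further inputs just listed is then needed. The main point is the choice of four effective divisors $Z_1,\dots,Z_4$ on $\calH$, one for each extremal ray in Theorem~\ref{teo:line}(iii), which serve to prove both inclusions. Their linear systems are base point free, so the four rays are nef. Any two consecutive ones are disjoint from a common curve, so the nef cone is no larger. This step involves no computation of intersection numbers.

The technique has well-known sources. Encoding invariants of points on $\PP^1$ by graphs goes back to Kempe \cite{Kem}. Graphs were used to prove base point freeness on $\oM_{0,n}$ by Fedorchuk \cite{Fed} and by Moon and Swinarski \cite{MS}, and Proposition~\ref{pro:free} applies their idea to $\calH$. For the effective cone we test against curves that sweep out the space or a boundary divisor, in the manner of \cite{KM,Rul}. The passage from $\oM_\ell$ to $\oM$ follows \cite{CMGH}. The identification of the divisors in \S\ref{sec:line} also appears there, and we include short proofs of what we need.

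\section{The set-up, and the boundary relations}\label{sec:setup}

Let $\calH$ be Hassett's moduli space \cite{Has} of stable rational curves with two \emph{light} points $x,y$ of weight $\frac16+\varepsilon$ and five \emph{heavy} points $1,\dots,5$ of weight $\frac13+\varepsilon$. It is a smooth projective fourfold containing $\calM_{0,7}$, and $S_2\times S_5$ acts on it by relabeling.

Give each light point \emph{mass} $1$ and each heavy point mass $2$, so that the total mass is $12$. Stability means that marked points avoid the nodes, that
\begin{equation}\label{equ:mass}
\text{a set of coinciding marked points has mass at most $5$,}
\end{equation}
that a component with one node carries mass at least $6$, and that a component with two nodes carries a marked point. A reducible stable curve therefore has exactly two components, each of mass $6$. One of them carries a triple $T$ of heavy points, and the other carries the remaining four points. So the boundary $\calH\setminus\calM_{0,7}$ consists of the following prime divisors:
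\begin{itemize}
\item $D_{ij}$, for two distinct labels $i,j\in\{x,y,1,\dots,5\}$, where the points $i$ and $j$ coincide;
\item $E_T$, for a triple $T\subset\{1,\dots,5\}$, where one component carries exactly the points in $T$.
\end{itemize}
The $E_T$ are pairwise disjoint, and $E_T\cap D_{ij}=\emptyset$ if $i\in T$ and $j\notin T$. We put
\[
D=\sum_{1\le i<j\le5}D_{ij},\qquad E=\sum_TE_T,\qquad F=\sum_{i=1}^5(D_{xi}+D_{yi}).
\]

By a \emph{graph} we mean a loopless multigraph on the seven labels. For a graph $G$, let $e_T(G)$ be the number of edges with both ends in $T$, and set
\[
\gr G=\sum_{\text{edges }ij}D_{ij}+\sum_Te_T(G)\,E_T .
\]

\begin{lem}\label{lem:graph}
If $G$ and $G'$ have the same valence at every vertex, then $\gr G$ and $\gr{G'}$ are linearly equivalent.
\end{lem}

\begin{proof}
Let $z_i$ be the coordinate of the point $i$, and orient the edges arbitrarily. Since the valences agree, the function
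\[
f=\prod_{ij\in G}(z_i-z_j)\Big/\prod_{ij\in G'}(z_i-z_j)
\]
is $\mathrm{PGL}_2$-invariant, and so is a unit on $\calM_{0,7}$. At a general point of $D_{ij}$, the difference $z_i-z_j$ is a local equation of $D_{ij}$ and the other differences are units. At a general point of $E_T$, the node is smoothed as $zw=t$, where $t$ is a local equation of $E_T$ and $w$ is a coordinate on the component carrying $T$. Then $z_i=t/w_i$ for $i\in T$. Hence $z_i-z_j$ vanishes to order one if $i,j\in T$, and is a unit otherwise. Thus $\operatorname{div}f=\gr G-\gr{G'}$.
\end{proof}

Say that $G$ has \emph{type} $k$ if $x$ and $y$ have valence $k$ and every heavy vertex has valence $2$. Doubling such a graph gives the same valences as the complete graph on $1,\dots,5$ together with $2k$ edges $xy$. Therefore
\begin{equation}\label{equ:type}
2\gr G\sim 2kD_{xy}+D+3E\qquad\text{for $G$ of type $k$.}
\end{equation}

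\section{The moduli space of cubics with a line}\label{sec:line}

We first recall the groups from \cite{ACT}. Let $(\Lambda,h)$ be the unimodular Hermitian lattice of signature $(4,1)$ over the Eisenstein integers $\ZZ[\omega]$. Then $\Gamma$ is the projective automorphism group of $\Lambda$. The automorphisms congruent to the identity modulo $\sqrt{-3}$ define the subgroup $\Gamma_m$ belonging to marked cubics, and $\Gamma/\Gamma_m\cong W(E_6)$. The group $\Gamma_\ell\supset\Gamma_m$ is the preimage of the stabilizer $W(D_5)$ of a line.

Let $S$ be a cubic surface with at worst nodes, and let $L\subset S$ be a line. The planes through $L$ cut out a pencil of residual conics. The discriminant of these conics is a binary quintic $f_5$, and the discriminant of their restrictions to $L$ is a binary quadric $f_2$. We use the following known description of $\oM_\ell$.

\begin{teo}[\cite{DvGK,Dor,GKS}]\label{teo:model}
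Taking the roots of $f_2$ as light points and the roots of $f_5$ as heavy points defines an isomorphism $\calB_4/\Gamma_\ell\cong(\calH\setminus E)/(S_2\times S_5)$. It extends to an isomorphism $\oM_\ell\cong\calH/(S_2\times S_5)$.
\end{teo}

In more detail, \cite[\S\S3, 9]{DvGK} gives the first isomorphism and identifies $\calB_4/\Gamma_\ell$ with the $S_5$-quotient of the Deligne--Mostow ball quotient with weights $(\frac13)^5(\frac16)^2$; see also \cite[Theorem 3]{Dor}. The toroidal compactification of this Deligne--Mostow quotient is $\calH/S_2$ by \cite[Theorem 1.1]{GKS}. We write $q\colon\calH\to\oM_\ell$ for the quotient map.

\begin{lem}\label{lem:q}
The divisors $\Tin,\Tb,\Tout$ are irreducible, and
\[
q^*\Tin=2D_{xy},\qquad q^*\Tb=E,\qquad q^*\Tout=2D.
\]
\end{lem}

\begin{proof}
Theorem~\ref{teo:model} gives $\Tb=q(E)=q(E_{125})$. Now let $S$ have a node $P$. If $P\in L$, then every residual conic passes through $P$. In coordinates $(u:v)$ on $L$ with $P=(1:0)$, the conics restrict to $\beta uv+\gamma v^2$, with $\beta,\gamma$ linear forms on the pencil. So $f_2=\beta^2$ has a double root. If $P\notin L$, then $P$ is a singular point of the total space of the pencil. Say it is the point $(1:0:0)$ of the conic with parameter $t=0$. The symmetric matrix of the conics then has first row and column divisible by $t$, and first entry divisible by $t^2$. So $f_5$ has a multiple root. This shows that $\Tin\subset q(D_{xy})$ and $\Tout\subset q(D_{12})$. Both inclusions are equalities, because the left sides surject onto the threefold $T_{A_1}$ and the right sides are irreducible threefolds.

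The ramification index of $q$ along a divisor is the order of the stabilizer of its general point. Six general points of $\PP^1$ have no symmetry, so for $D_{xy}$ and $D_{12}$ this stabilizer is generated by the transposition of the coinciding points. For $E_T$ it is trivial: a symmetry preserves both components and fixes the node, and three or four general points of the affine line have no affine symmetry.
\end{proof}

With this lemma, \eqref{equ:type} becomes
\begin{equation}\label{equ:class}
4\gr G\sim q^*(2k,6,1)\qquad\text{for $G$ of type $k$.}
\end{equation}
The next lemma is needed only for the unmarked space.

\begin{lem}\label{lem:ell}
We have $\ell^*T_{A_1}=2\Tin+\Tout$ and $\ell^*T_{3A_2}=\Tb$.
\end{lem}

\begin{proof}
A general nodal cubic has no automorphisms. So the local monodromy of $\ell$ around $T_{A_1}$ is the action on the $27$ lines of the reflection in the vanishing root. Classically, this reflection interchanges six pairs of lines, which converge to the six lines through the node, and fixes the other fifteen, which converge to the lines missing the node (see \cite[\S\S9.1, 9.2]{Dol}). This gives the first formula.

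Let $v\in\Lambda$ be a primitive isotropic vector. The coordinate normal to the toroidal boundary at the cusp $v$ is obtained by dividing by those transformations
\[
u\longmapsto u+s\,h(u,v)\,v,\qquad s\in i\RR,
\]
that lie in the arithmetic group. Since $\Lambda$ is unimodular, such a transformation lies in $\Gamma$ exactly when $s\in\ZZ[\omega]\cap i\RR=\sqrt{-3}\,\ZZ$. It then already lies in $\Gamma_m\subset\Gamma_\ell$. Hence $\ell$ is unramified at the general point of $\Tb$.
\end{proof}

\section{The effective cones}\label{sec:eff}

\begin{proof}[Proof of Theorem~\ref{teo:line}(i) and (ii)]
As $\calM_{0,7}$ is open in $\CC^4$, the boundary divisors generate $\Pic(\calH)$. By averaging, the $(S_2\times S_5)$-invariant part of $\Pic_\QQ(\calH)$ is spanned by $D_{xy},D,E,F$. We may omit $F$ by \eqref{equ:type}, since $F=\gr G$ for the graph of type $5$ that joins each light vertex to each heavy vertex. Now $q^*$ embeds $\Pic_\QQ(\oM_\ell)$ in the invariant part, so $\Tin,\Tb,\Tout$ span $\Pic_\QQ(\oM_\ell)$ by Lemma~\ref{lem:q}.

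We define complete curves $R_1,R_2,R_3\subset\calH$ by moving one point along $\PP^1$, with the remaining points fixed and distinct. For $R_1$ we move $x$, for $R_2$ we move $1$, and for $R_3$ we move the double point $1=2$. As the fixed points vary, the curves $R_1$ and $R_2$ each sweep out a dense subset of $\calH$, and the curves $R_3$ sweep out a dense subset of $D_{12}$. We claim that the intersection numbers have the following signs:
\begin{equation}\label{equ:signs}
\begin{array}{c|ccc}
&D_{xy}&E&D\\ \hline
R_1&+&0&0\\
R_2&0&0&+\\
R_3&0&+&-
\end{array}
\end{equation}
Along $R_1$ and $R_2$ every collision satisfies \eqref{equ:mass}, so the pointed curve stays irreducible. This gives the first two rows. Along $R_3$, condition \eqref{equ:mass} fails only when the double point reaches a point $i\in\{3,4,5\}$. Blowing up the collision gives the stable limit. It lies in $E_{12i}$, and its only coincidence is $1=2$. Thus $R_3$ misses $D_{xy}$ and every component of $D$ other than $D_{12}$, and it meets $E_T$ exactly for $T=123,124,125$. Lemma~\ref{lem:graph} for the graphs with edges $12,34$ and $13,24$ gives
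\[
D_{12}+D_{34}+E_{125}+E_{345}\sim D_{13}+D_{24}+E_{135}+E_{245}.
\]
Hence $D\cdot R_3=D_{12}\cdot R_3=-E_{125}\cdot R_3<0$, which proves the claim.

A matrix with the signs \eqref{equ:signs} is invertible. So $\Tin,\Tb,\Tout$ are numerically independent, and (i) follows.

For (ii), let $Y\ne\Tout$ be a prime divisor on $\oM_\ell$ of class $(a,b,c)$. Then $q^*Y$ does not contain $D_{12}$, so it has nonnegative intersection with general curves $R_1$, $R_2$ and $R_3$. The first two give $a\ge0$ and $c\ge0$, and the third then gives $b\ge0$. The reverse inclusion is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:unmarked} for the effective cone]
Let $Y$ be an effective divisor on $\oM$. By Theorem~\ref{teo:line}(ii), the class of $27Y=\ell_*\ell^*Y$ is a nonnegative combination of $\ell_*\Tin$, $\ell_*\Tb$ and $\ell_*\Tout$. Each of these is a positive multiple of $T_{A_1}$ or of $T_{3A_2}$. This proves \eqref{equ:eff}, and it also shows that $T_{A_1}$ and $T_{3A_2}$ span $\Pic_\QQ(\oM)$.
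\end{proof}

\section{The nef cones}\label{sec:nef}

Let $Q$ be the cone defined by the inequalities in Theorem~\ref{teo:line}(iii). It is the cone over the quadrilateral in the plane $c=1$ whose vertices, in cyclic order, are
\[
N_1=(0,2,1),\qquad N_2=(2,2,1),\qquad N_3=(6,6,1),\qquad N_4=(2,6,1).
\]
To each vertex we attach a graph $G_k$ and a divisor $Z_k$ on $\calH$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c|l}
k&\text{edges of }G_k&\text{type}&Z_k\\ \hline
1&13,\ 32,\ 25,\ 54,\ 41&0&\gr{G_1}-E\\
2&x2,\ 24,\ 4y,\ 13,\ 35,\ 51&1&\gr{G_2}-E\\
3&x1,\ x2,\ x4,\ y1,\ y2,\ y4,\ 35,\ 35&3&\gr{G_3}\\
4&x1,\ 13,\ 35,\ 54,\ 42,\ 2y&1&\gr{G_4}
\end{array}
\]
By \eqref{equ:class} and Lemma~\ref{lem:q} we have
\begin{equation}\label{equ:ZN}
4Z_k\sim q^*N_k\qquad(k=1,\dots,4).
\end{equation}
Written out, the $Z_k$ are the effective divisors
\begin{equation}\label{equ:Z}
\begin{aligned}
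Z_1&=D_{13}+D_{23}+D_{25}+D_{45}+D_{14}+E_{123}+E_{235}+E_{245}+E_{145}+E_{134},\\
Z_2&=D_{x2}+D_{24}+D_{y4}+D_{13}+D_{35}+D_{15}+2E_{135},\\
Z_3&=D_{x1}+D_{x2}+D_{x4}+D_{y1}+D_{y2}+D_{y4}+2(D_{35}+E_{135}+E_{235}+E_{345}),\\
Z_4&=D_{x1}+D_{13}+D_{35}+D_{45}+D_{24}+D_{y2}+(E-E_{125})+E_{135}+E_{245}+E_{345}.
\end{aligned}
\end{equation}
Every edge of $G_4$ has exactly one end in $\{1,2,5\}$, so $Z_4$ is disjoint from $E_{125}$.

\begin{pro}\label{pro:free}
The linear systems $|Z_1|,\dots,|Z_4|$ are base point free.
\end{pro}

\begin{proof}
By Lemma~\ref{lem:graph} these systems are $(S_2\times S_5)$-invariant. In testing a point $p\in\calH$ we are therefore free to renumber the heavy points. No three heavy points coincide, by \eqref{equ:mass}. So the coinciding heavy points form at most two disjoint pairs, and on a reducible curve there is at most one pair on each component. We may thus assume:
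\begin{itemize}
\item[$(*)$] the only components of $D+E$ that can contain $p$ are $D_{12}$, $D_{34}$ and $E_{125}$.
\end{itemize}
None of these three divisors occurs in \eqref{equ:Z}. In particular $p\notin Z_1$, which settles $|Z_1|$. For the other systems there are two cases.

Suppose that $p\in D_{xy}$. By \eqref{equ:mass}, at most one heavy point coincides with $x=y$. If it is $4$, we exchange the labels $3$ and $4$. If it is $1$ or $2$, then $p\notin D_{12}$, and we exchange that label with $5$. These exchanges preserve $(*)$, and afterwards $x=y$ is distinct from $1$, $2$ and $4$. Now \eqref{equ:Z} shows that $p$ lies on none of $Z_2,Z_3,Z_4$.

Suppose that $p\notin D_{xy}$. Lemma~\ref{lem:graph} gives
\[
Z_2\sim Z_1+D_{xy},\qquad Z_4\sim Z_2+E,\qquad Z_3\sim Z_4+2D_{xy}.
\]
By the first relation, $p$ is not a base point of $|Z_2|$. It is not a base point of $|Z_4|$ either: if $p\notin E$ this follows from the second relation, and if $p\in E_{125}$ then $p\notin Z_4$. By the third relation, $p$ is not a base point of $|Z_3|$.
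\end{proof}

\begin{pro}\label{pro:curves}
For each $k\in\ZZ/4\ZZ$ there is a complete curve $C_k\subset\calH$ that is disjoint from both $Z_k$ and $Z_{k+1}$.
\end{pro}

\begin{proof}
We take the following closed boundary strata. Each is isomorphic to a Hassett space of four points, that is, to $\PP^1$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
k&C_k&\text{other boundary divisors that can meet }C_k\\ \hline
1&D_{12}\cap D_{34}\cap D_{xy}&D_{x5},\ D_{y5},\ E_{125},\ E_{345}\\
2&D_{12}\cap D_{xy}\cap D_{x3}\cap D_{y3}&D_{45},\ E_{124},\ E_{125}\\
3&E_{125}\cap D_{34}\cap D_{xy}&D_{12},\ D_{15},\ D_{25}\\
4&E_{125}\cap D_{12}\cap D_{34}&D_{xy},\ D_{x3},\ D_{x4},\ D_{y3},\ D_{y4}
\end{array}
\]
The last column follows from the rules of \S\ref{sec:setup}: further coincidences must respect \eqref{equ:mass}, coinciding points lie on the same component, and distinct $E_T$ are disjoint. No divisor in row $k$ occurs in the expression \eqref{equ:Z} for $Z_k$ or $Z_{k+1}$.
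\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:line}(iii)]
A class is nef if and only if its pullback under a finite surjective morphism is nef. So \eqref{equ:ZN} and Proposition~\ref{pro:free} give $Q\subset\Nef(\oM_\ell)$.

Conversely, the linear form $N\mapsto q^*N\cdot C_k$ is positive on ample classes and nonnegative on $\Nef(\oM_\ell)\supset Q$. By Proposition~\ref{pro:curves} it vanishes on $N_k$ and $N_{k+1}$. Up to a positive factor, it is therefore the form that defines the facet of $Q$ spanned by these two classes. A nef class thus satisfies all four inequalities defining $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:unmarked} for the nef cone]
Every class on $\oM$ has the form $\alpha T_{A_1}+\beta T_{3A_2}$, and its pullback to $\oM_\ell$ is $(2\alpha,\beta,\alpha)$ by Lemma~\ref{lem:ell}. This lies in $Q$ if and only if $2\alpha\le\beta\le6\alpha$, which is \eqref{equ:nef}.
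\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:semiample}]
Let $N$ be a nef $\QQ$-divisor on either space. Its pullback to $\calH$ is $\QQ$-linearly equivalent to a nonnegative rational combination of the $Z_k$, so some multiple of the pullback is base point free. Given a point downstairs, choose a member of this system that misses the finite fiber over it. Its pushforward is equivalent to a multiple of $N$ and misses the given point.
\end{proof}

\begin{rem}
Two numerical comparisons, not used above, confirm the multiplicities. First, the map $q$ is unramified along $F$, so \eqref{equ:class} gives $4\,q(F)\sim_\QQ(10,6,1)$. This is the relation derived in \cite[\S4]{CMGH} from the relations on $\oM_{0,7}$. Second, the Deligne--Mostow weights prescribe branching of order $2/(1-\frac16-\frac16)=3$ along $q(D_{xy})$ and of order $2/(1-\frac13-\frac13)=6$ along $q(D_{12})$. The ball is branched to order $6$ over $T_{A_1}$ by \cite{ACT}, so this recovers the coefficients $2$ and $1$ of Lemma~\ref{lem:ell}.
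\end{rem}

\begin{thebibliography}{CMGH25}

\bibitem[ACT02]{ACT}
D.~Allcock, J.~A. Carlson, and D.~Toledo, \emph{The complex hyperbolic geometry of the moduli space of cubic surfaces}, J. Algebraic Geom. \textbf{11} (2002), 659--724.

\bibitem[CMGH25]{CMGH}
S.~Casalaina-Martin, S.~Grushevsky, and K.~Hulek, \emph{The birational geometry of moduli of cubic surfaces and cubic surfaces with a line}, arXiv:2312.15369; journal version 2025. Numbering refers to the arXiv version.

\bibitem[Dol12]{Dol}
I.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem[DvGK05]{DvGK}
I.~Dolgachev, B.~van Geemen, and S.~Kond\=o, \emph{A complex ball uniformization of the moduli space of cubic surfaces via periods of $K3$ surfaces}, J. Reine Angew. Math. \textbf{588} (2005), 99--148.

\bibitem[Dor04]{Dor}
B.~Doran, \emph{Moduli space of cubic surfaces as ball quotient via hypergeometric functions}, arXiv:math/0404062.

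\bibitem[Fed14]{Fed}
M.~Fedorchuk, \emph{Semiampleness criteria for divisors on $\overline M_{0,n}$}, arXiv:1407.7839.

\bibitem[GKS21]{GKS}
P.~Gallardo, M.~Kerr, and L.~Schaffler, \emph{Geometric interpretation of toroidal compactifications of moduli of points in the line and cubic surfaces}, Adv. Math. \textbf{381} (2021), 107632.

\bibitem[Has03]{Has}
B.~Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. \textbf{173} (2003), 316--352.

\bibitem[Kem94]{Kem}
A.~B. Kempe, \emph{On regular difference terms}, Proc. London Math. Soc. \textbf{25} (1894), 343--359.

\bibitem[KM13]{KM}
S.~Keel and J.~McKernan, \emph{Contractible extremal rays on $\overline M_{0,n}$}, Handbook of moduli, Vol.~II, International Press, 2013, 115--130.

\bibitem[MS16]{MS}
H.-B. Moon and D.~Swinarski, \emph{On the $S_n$-invariant F-conjecture}, arXiv:1606.02232.

\bibitem[Rul06]{Rul}
W.~Rulla, \emph{Effective cones of quotients of moduli spaces of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3219--3237.

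\bibitem[Sch23]{Sch}
N.~Schock, \emph{The $W(E_6)$-invariant birational geometry of the moduli space of marked cubic surfaces}, arXiv:2309.15264.

\end{thebibliography}

\end{document}
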